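\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbf A}
\newcommand{\bH}{\mathbf H}
\newcommand{\h}{\mathrm h}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\Corr}{\mathbf{Corr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\Lhtp}{L_{\A^1}}
\newcommand{\Lmot}{L_{\mathrm{mot}}}
\newcommand{\sC}{\mathcal C}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\sN}{\mathcal N}
\newcommand{\sQ}{\mathcal Q}
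\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Maps}{Maps}
\renewcommand{\bar}[1]{\overline{#1}}

\title{A direct proof of the framed localization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hoyois's localization theorem for framed motivic spaces over an arbitrary scheme. It does not use the Morel--Voevodsky localization theorem, Hilbert schemes, or any comparison between different kinds of framed correspondences.
\end{abstract}

\maketitle
\tableofcontents

\parskip 0.2cm

Let $S$ be a scheme, $i\colon Z\hookrightarrow S$ a closed subscheme, and $j\colon U\hookrightarrow S$ its complement. Hoyois \cite{Hoyois} proved that every framed motivic space $\sF\in\bH^\fr(S)$ sits in a cofiber sequence
\[
j_\sharp j^*\sF\to \sF\to i_*i^*\sF.
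\]
This note gives a direct proof of his theorem, with no restriction on $S$, $Z$, or $\sF$ (see Theorem~\ref{thm:main}).

Recall from \cite{EHKSY} that a framed correspondence from $T$ to $X$ is given by a finite syntomic $T$-scheme $W$, called its support, a map $W\to X$, and a path in $K(W)$ from the cotangent complex $\sL_{W/T}$ to $0$. These are the morphisms of an $\infty$-category $\Corr^\fr(\Sm_S)$, and a framed motivic space is an $\A^1$-invariant Nisnevich sheaf on it. We show that a framed correspondence to a smooth affine $X$ lifts from $R/I$ to the Henselization of $R$ along $I$, uniquely up to $\A^1$-homotopy (see Theorem~\ref{thm:hensel}). Because of the framing, the support is cut out by exactly $n$ equations in an $n$-dimensional vector bundle space over $X$. The support and its map to $X$ can therefore be lifted together by lifting these equations, while the lifts of the framing are governed by lifts of invertible matrices. At every step the possible choices form a coset of a module, and scalar multiplication contracts it.

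The proof in \cite{Hoyois} rests on three substantial results: the motivic equivalence between tangentially and normally framed correspondences \cite[Corollary 2.3.27]{EHKSY}, the representability of the latter by smooth ind-schemes \cite[Theorem 5.1.5]{EHKSY}, and the localization theorem of Morel and Voevodsky \cite[\S3, Theorem 2.21]{MV}. We use none of them, and the key case of the third drops out of our argument (Remark~\ref{rem:MV}). Another proof over affine bases, which also covers coarser topologies, was given by Druzhinin and Sosnilo \cite{DS} within an axiomatic theory of correspondences and fiber topologies, following Druzhinin, Kolderup, and {\O}stv{\ae}r \cite{DKO}. Here no auxiliary topology or category of correspondences is needed. Besides general facts about presheaves, our main inputs are Zariski's main theorem and Quillen's homology isomorphism from $\BGL$ to the identity component of $K$.

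Several ideas are borrowed. Henselizing along $Z$ is the method of \cite{DKO,DS}. Contracting the space of lifts of one section at a time goes back to \cite{MV}. Adding and forgetting contractible choices of coordinates and equations is a technique of \cite[\S2]{EHKSY}, where it serves to compare notions of framing. The formal reduction to representable presheaves in Section~\ref{sec:loc} is that of \cite{Hoyois}.

\section{Review of $\A^1$-equivalences and Henselization}

In the first two sections $S=\Spec k$ is affine and $Z$ is defined by an arbitrary ideal $I\subset k$.

For a smooth $k$-algebra $R$, let $\sC_R$ be the category of $R$-algebras that are smooth \emph{over $k$}. By a \emph{presheaf over $R$} we mean a functor from $\sC_R$ to spaces. The formula
\[
(\Lhtp\sF)(R')=\lvert \sF(R'[\Delta^\bullet])\rvert
\]
defines the localization onto $\A^1$-invariant presheaves; as an endofunctor it preserves colimits and finite products. A map inverted by $\Lhtp$ is an \emph{$\A^1$-equivalence}, and $\sF$ is \emph{$\A^1$-contractible} if $\Lhtp\sF\simeq *$. The \emph{fiber} of a map $\sF\to\sG$ at a point $y\in\sG(R')$ is the presheaf $R''\mapsto \sF(R'')\times_{\sG(R'')}\{y\}$ over $R'$.

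We call a presheaf over $R$ \emph{linear} if it is equivalent to the underlying presheaf of sets of a presheaf of modules $\sM$. This means that $\sM(R')$ is an $R'$-module, functorially in $R'$; no quasi-coherence is required. A torsor under such an $\sM$ is linear as soon as it has a section over $R$.

\begin{lem}\label{lem:A1}
\leavevmode
\begin{enumerate}
\item Linear presheaves are $\A^1$-contractible.
\item A map all of whose fibers are $\A^1$-contractible is an $\A^1$-equivalence.
\item $\Lhtp$ preserves every fiber sequence $\sF\to\sG\to\sH$ of pointed presheaves in which $\sH$ has connected values.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Scalar multiplication $\A^1\times\sM\to\sM$ is a homotopy from $0$ to the identity.

(2) Colimits of presheaves are universal, so we may assume that the target $\sG$ is represented by some $R'$. Presheaves with a map to $\sG$ are then the same as presheaves over $R'$. The functor forgetting the map to $\sG$ preserves colimits and the projections $\A^1\times T\to T$, hence it preserves $\A^1$-equivalences.

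(3) Geometric realization preserves pullbacks over a levelwise connected simplicial space \cite[Lemma 5.5.6.17]{HA}.
\end{proof}

For any $k$-algebra $R$, we write $\bar R=R/IR$, and we write $R^h$ for the Henselization of $R$ along $IR$. It is the filtered colimit of the \emph{étale neighborhoods} of $R$, i.e., of the étale $R$-algebras $R_1$ with $\bar R\simeq\bar{R_1}$. The functor $R\mapsto R^h$ is idempotent and preserves filtered colimits. If $B$ is a finite $R^h$-algebra, then $IB$ lies in the Jacobson radical of $B$ and every idempotent of $\bar B$ lifts to $B$. See \cite[Tags 09XD, 0A02, 0A04]{Stacks} for these facts.

A presheaf $\sF$ over $k$ extends uniquely to a functor on ind-smooth $k$-algebras that preserves filtered colimits, and we set
\[
\sF^h(R)=\sF(R^h).
\]
The functor $\sF\mapsto\sF^h$ preserves colimits and finite products. It is idempotent because $R\mapsto R^h$ is, so it is a localization \cite[Proposition 5.2.7.4]{HTT}. We apply it to presheaves on $\Sm_S$ by first restricting them to affine schemes.

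\begin{lem}\label{lem:criterion}
Let $\varphi\colon\sF\to\sG$ be a map in $\PSh(\Sm_S)$ with $j^*\sF\simeq j^*\sG\simeq *$. If $\varphi^h$ is an $\A^1$-equivalence, then $\varphi$ is a motivic equivalence.
\end{lem}

\begin{proof}
Since $j^*$ commutes with $\Lmot$, both $\Lmot\sF$ and $\Lmot\sG$ are motivic spaces $\sH$ with $j^*\sH\simeq *$. By the Yoneda lemma, it is enough to show that $\Maps(\varphi,\sH)$ is an equivalence for every such $\sH$.

As a Zariski sheaf, $\sH$ is right Kan extended from affine schemes, so maps to $\sH$ can be computed in presheaves over $k$. Since $\sH$ is contractible on $U$-schemes, Nisnevich excision gives $\sH(R)\simeq\sH(R_1)$ for every étale neighborhood $R\to R_1$.\footnote{It does not matter whether $U$ is quasi-compact: $R\to R_1$ is already an isomorphism modulo a finitely generated ideal $I_0\subset I$, and the complement of $V(I_0)$ lies in $U$.} Thus $\sH\simeq\sH^h$, and so $\Maps(\varphi,\sH)\simeq\Maps(\varphi^h,\sH)$. This is an equivalence because $\sH$ is $\A^1$-invariant.
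\end{proof}

\section{The $\A^1$-Hensel lemma for framed correspondences}

We begin with two lemmas of commutative algebra. The first provides equations for the support of a framed correspondence and is a variant of \cite[Tag 07CF]{Stacks}. The second says that any lift of the equations determines a lift of the support. In both, $R$ is a $k$-algebra.

\begin{lem}\label{lem:equations}
Let $A$ be a smooth $R$-algebra and $B_0$ an $\bar A$-algebra, finite syntomic over $\bar R$, such that $[\sL_{B_0/\bar R}]=0$ in $K_0(B_0)$. Then there is an isomorphism of $A$-algebras
\[
B_0\simeq \bar P/(e_1,\dots,e_n),
\]
where $P=\Sym_A(M)$ for a finite projective $A$-module $M$, and $P$ has relative dimension $n$ over $R$.
\end{lem}

\begin{proof}
Choose $M$ such that $\Omega_{A/R}\oplus M$ is free, say of rank $n$; then so is $\Omega_{P/R}$. Adjoining a variable to $P$ replaces $(M,n)$ by $(M\oplus A,n+1)$. Sending $M$ to $0$ and adjoining enough variables, we get a surjection $\bar P\to B_0$. Since $B_0$ is syntomic, its kernel $J$ is finitely generated, $J/J^2$ is projective, and $\sL_{B_0/\bar R}$ is the complex $J/J^2\to B_0^n$. By hypothesis, $J/J^2\oplus B_0^r\simeq B_0^{n+r}$ for some $r$. After adjoining $r$ variables that map to $0$, we may therefore assume that $J/J^2$ is generated by $n$ elements $e_1,\dots,e_n\in J$. By Nakayama's lemma, there is an $s\in 1+J$ with $sJ\subset(e_1,\dots,e_n)$, so that $B_0=\bar P[1/s]/(e_1,\dots,e_n)$. Finally, adjoin one more variable $y$ and the equation $sy-1$.
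\end{proof}

\begin{lem}\label{lem:finite-part}
Let $P$ be a smooth $R^h$-algebra of relative dimension $n$, and let $C=P/(f_1,\dots,f_n)$ be such that $\bar C$ is finite over $\bar R$. Then there is a $C$-algebra $B$, unique up to unique isomorphism, such that $B$ is finite syntomic over $R^h$ and $\bar C\to\bar B$ is an isomorphism.
\end{lem}

\begin{proof}
The locus where $\Spec C$ is quasi-finite over $R^h$ is open, so it contains a quasi-compact open neighborhood $Y$ of $\Spec\bar C$. By Zariski's main theorem \cite[Tag 05K0]{Stacks}, $Y$ is open in a finite $R^h$-scheme $V$. Then $Y_Z=\Spec\bar C$ is open in $V_Z$, and it is closed because it is finite over $\bar R$. Lifting an idempotent, we find a clopen subscheme $W=\Spec B$ of $V$ with $W_Z=Y_Z$. All closed points of $W$ lie in $W_Z$, whence $W\subset Y$. Thus $W$ is open in $\Spec C$, and it is closed because it is finite over $R^h$. In other words, $C=B\times C_1$ with $\bar{C_1}=0$. The scheme $W$ has finite fibers and is locally cut out by $n$ equations in a smooth scheme of relative dimension $n$, so it is syntomic \cite[Tag 00SW]{Stacks}.

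Let $B_1$ be another such $C$-algebra. The image of $(0,1)\in C$ in $B_1$ is an idempotent in $IB_1$, hence is zero. So there is a unique $C$-algebra map $B\to B_1$. It is a map of finite projective $R^h$-modules that is invertible modulo $I$, hence it is invertible.
\end{proof}

From now on $R$ is a smooth $k$-algebra. For $R'\in\sC_R$, a prime denotes base change along $R^h\to R'^h$; for instance, $B'=B\otimes_{R^h}R'^h$.

Let $A$ be a smooth $R^h$-algebra and $B_0$ an $\bar A$-algebra that is finite syntomic over $\bar R$. A \emph{lift} of $B_0$ is an $A$-algebra $B$, finite syntomic over $R^h$, with an isomorphism of $A$-algebras $\bar B\simeq B_0$. Let $\sD$ be the presheaf over $R$ that sends $R'$ to the groupoid of lifts of the $\bar{A'}$-algebra $B_0'$.

\begin{prop}\label{prop:support}
If $[\sL_{B_0/\bar R}]=0$ in $K_0(B_0)$, then $\sD$ is $\A^1$-contractible.
\end{prop}

\begin{proof}
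Apply Lemma~\ref{lem:equations} over $R^h$ to write $B_0=\bar P/(e)$, with $P=\Sym_A(M)$ and $e\in \bar P{}^n$. Consider the forgetful maps
\[
\sD\longleftarrow\sD_1\longleftarrow\sD_2\longrightarrow\sE
\]
between the presheaves whose points over $R$ are as follows, the points over $R'$ being defined in the same way from the primed data:
\begin{itemize}
\item $\sD_1$: a lift $B$ and an $A$-algebra map $\pi\colon P\to B$ lifting $P\to B_0$;
\item $\sD_2$: such a pair $(B,\pi)$ and a lift $f\in P^n$ of $e$ with $\pi(f)=0$;
\item $\sE$: a lift $f\in P^n$ of $e$.
\end{itemize}
The presheaf $\sE$ is linear, being a coset of $R'\mapsto(IP')^n$. By Lemma~\ref{lem:A1}, it remains to see that each of the three maps has linear or contractible fibers. All the data are stable under base change, so it is enough to look at fibers at $R$-points.

The fiber of $\sD_1\to\sD$ at $B$ consists of the $A$-linear maps $M\to B'$ lifting $M\to B_0'$. There is one over $R$, since $M$ is projective, and they form a torsor under $\Hom_A(M,IB')$.

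The fiber of $\sD_2\to\sD_1$ at $(B,\pi)$ consists of the lifts of $e$ to $(\ker\pi')^n$. By Nakayama's lemma $\pi$ is surjective, so $\pi(IP)=IB$. Any lift of $e$ to $P^n$ maps into $(IB)^n$, and can thus be corrected by an element of $(IP)^n$ so as to lie in $(\ker\pi)^n$. Hence this fiber has a section over $R$, and it is a torsor under $(IP'\cap\ker\pi')^n$.

The fiber of $\sD_2\to\sE$ at $f$ consists of the $P'/(f)$-algebras that are finite syntomic over $R'^h$ and whose structure map is invertible modulo $I$. This groupoid is contractible by Lemma~\ref{lem:finite-part}.
\end{proof}

Next we treat the framing, by an argument familiar from Karoubi--Villamayor $K$-theory (cf.\ \cite[\S IV.11]{Weibel}). If $F$ is a functor on rings and $B$ is an $R^h$-algebra, let $F_B$ denote the presheaf $R'\mapsto F(B')$ over $R$.

\begin{prop}\label{prop:framing}
Let $B$ be a finite $R^h$-algebra and let $\sN$ be the fiber of $K_B\to K_{\bar B}$ at $0$. Then $\sN$ has connected values and $\Omega\sN$ is $\A^1$-contractible.
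\end{prop}

\begin{proof}
As $IB'$ lies in the Jacobson radical of $B'$, a map of finite projective $B'$-modules is invertible if it is so modulo $I$. It follows that $B'\to\bar{B'}$ is injective on $K_0$ and surjective on $K_1$. Hence $\sN$ has connected values, and it is also the fiber of $K^\circ_B\to K^\circ_{\bar B}$, where $K^\circ\subset K$ is the component of $0$.

It also follows that the fibers of $(\GL_m)_B\to(\GL_m)_{\bar B}$ are cosets of the module of $m\times m$ matrices with entries in $IB'$. By Lemma~\ref{lem:A1} this map is an $\A^1$-equivalence, and therefore so is $\BGL_B\to\BGL_{\bar B}$. The natural map $\BGL\to K^\circ$ is an integral homology isomorphism on every ring \cite[\S\S IV.1, IV.7]{Weibel}, and homology isomorphisms are stable under geometric realization. So $\Lhtp (K^\circ_B)\to\Lhtp (K^\circ_{\bar B})$ is objectwise a homology isomorphism of connected H-spaces, hence an equivalence. Applying Lemma~\ref{lem:A1}(3) to the fiber sequences
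\[
\sN\to K^\circ_B\to K^\circ_{\bar B}\qquad\text{and}\qquad \Omega\sN\to *\to\sN,
\]
we find that $\Lhtp\sN\simeq *$ and then that $\Lhtp\Omega\sN\simeq *$.
\end{proof}

For $X\in\Sm_S$ and any $k$-algebra $R$, let $\h^\fr_S(X)(R)$ be the space of framed correspondences from $\Spec R$ to $X$ \cite[Definition 2.3.4]{EHKSY}. It maps to the groupoid of finite syntomic $R$-algebras $B$ with an $S$-morphism $\Spec B\to X$, and the fiber at $B$ is the space of paths from $\sL_{B/R}$ to $0$ in $K(B)$. This groupoid and $K$-theory both commute with filtered colimits of rings, so $\h^\fr_S(X)$ does too. In particular, the two possible meanings of $\h^\fr_S(X)(R^h)$ agree.

\begin{thm}[The framed $\A^1$-Hensel lemma]\label{thm:hensel}
Let $X$ be a smooth affine $S$-scheme. Then reduction modulo $I$,
\[
\h^\fr_S(X)(R^h)\to\h^\fr_S(X)(\bar R),
\]
is an $\A^1$-equivalence of presheaves in $R\in\sC_k$.
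\end{thm}

\begin{proof}
Fix $R$ and let $A=\mathcal O(X)\otimes_kR^h$. An $R$-point of the target is an $\bar A$-algebra $B_0$, finite syntomic over $\bar R$, with a path $\tau_0$ from $\sL_{B_0/\bar R}$ to $0$ in $K(B_0)$. By Lemma~\ref{lem:A1}(2), it suffices to show that the fiber $\sF$ at this point is $\A^1$-contractible. Forgetting the framing gives a map $\sF\to\sD$, and $\sD$ is $\A^1$-contractible by Proposition~\ref{prop:support}. So we need only show that the fibers of $\sF\to\sD$ are $\A^1$-contractible, and after a base change we may consider the fiber at some $B\in\sD(R)$.

The pair $\lambda=(\sL_{B/R^h},\tau_0)$ is a point of $\sN(R)$, in the notation of Proposition~\ref{prop:framing}. An $R'$-point of the fiber at $B$ is a path from $\sL_{B'/R'^h}$ to $0$ in $K(B')$ together with an identification of its reduction with $\tau_0'$. This is exactly a path from $\lambda'$ to $0$ in $\sN(R')$. Since $\sN(R)$ is connected, the fiber is equivalent to $\Omega\sN$, which is $\A^1$-contractible.
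\end{proof}

\section{The localization theorem}\label{sec:loc}

Now let $S$ be any scheme and $i\colon Z\hookrightarrow S$ any closed immersion. We need three general facts, none of which involves lifting correspondences. As usual, $\PSh_\Sigma$ denotes presheaves that take finite sums to products.
\begin{itemize}
\item[(a)] The $\infty$-category $\PSh_\Sigma(\Corr^\fr(\Sm_S))$ is semiadditive. Its localization $\bH^\fr(S)$ is generated under colimits by the objects $\Lmot\h^\fr_S(X)$ with $X\in\Sm_S$ affine \cite[\S3.2, especially Proposition 3.2.10]{EHKSY}.
\item[(b)] A map in $\PSh_\Sigma(\Corr^\fr(\Sm_S))$ is a motivic equivalence if and only if the underlying map of presheaves on $\Sm_S$ is one \cite[Proposition 3.2.14]{EHKSY}.
\item[(c)] The functor $i_*\colon\PSh_\Sigma(\Sm_Z)\to\PSh_\Sigma(\Sm_S)$ preserves motivic equivalences \cite[Proposition 2.11]{BH}.
\end{itemize}

On framed presheaves, $i_*$ is given by $(i_*\sF)(T)=\sF(T_Z)$. It preserves sifted colimits and finite products, hence all colimits by (a). It preserves $\A^1$-invariant Nisnevich sheaves and, by (b) and (c), motivic equivalences, so it commutes with $\Lmot$. Consequently $i_*\colon\bH^\fr(Z)\to\bH^\fr(S)$ preserves colimits and has a right adjoint $i^!$. Note also that $j^*i_*\simeq 0$, so the composite $j_\sharp j^*\to\id\to i_*i^*$ has a unique nullhomotopy.

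\begin{thm}[Hoyois]\label{thm:main}
Let $S$ be a scheme, $i\colon Z\hookrightarrow S$ a closed subscheme, and $j\colon U\hookrightarrow S$ its complement. For every $\sF\in\bH^\fr(S)$,
\[
j_\sharp j^*\sF\to\sF\to i_*i^*\sF
\]
is a cofiber sequence in $\bH^\fr(S)$, and
\[
i_*i^!\sF\to\sF\to j_*j^*\sF
\]
is a fiber sequence.
\end{thm}

\begin{proof}
The second sequence of functors is right adjoint to the first, so we only consider the first. Its terms commute with restriction to open subschemes of $S$, so we may assume that $S=\Spec k$. They also preserve colimits, so by (a) we may assume that $\sF=\Lmot\h^\fr_S(X)$ with $X$ smooth and affine. The sequence is then the motivic localization of
\[
\h^\fr_S(X_U)\to\h^\fr_S(X)\to i_*\h^\fr_Z(X_Z).
\]
Let $\sQ$ be the cofiber of the first map in $\PSh_\Sigma(\Corr^\fr(\Sm_S))$. By (b), we must show that
\[
\varphi\colon\sQ\to i_*\h^\fr_Z(X_Z)
\]
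is a motivic equivalence in $\PSh(\Sm_S)$. We check the hypotheses of Lemma~\ref{lem:criterion}. By semiadditivity, $\sQ$ is computed objectwise by the bar construction
\[
\sQ=\lvert \h^\fr_S(X)\times\h^\fr_S(X_U)^{\times\bullet}\rvert.
\]

If $T$ is a smooth $U$-scheme, then $\h^\fr_S(X_U)(T)\simeq\h^\fr_S(X)(T)$ and $T_Z=\varnothing$. Hence the source and target of $\varphi$ are both contractible on $T$.

If $R$ is a smooth $k$-algebra, a finite $R^h$-scheme that maps to $X_U$ over $S$ has empty fiber over $Z$, so it is empty by Nakayama's lemma. Thus $\h^\fr_S(X_U)^h\simeq *$, and the bar construction gives $\sQ^h\simeq\h^\fr_S(X)^h$. The target of $\varphi$ sends $R$ to $\h^\fr_S(X)(\bar R)$, so it is unchanged by $(-)^h$. Therefore $\varphi^h$ is the map of Theorem~\ref{thm:hensel}, which is an $\A^1$-equivalence.
\end{proof}

\begin{rem}\label{rem:MV}
Let $S$ be affine and $X$ smooth affine over $S$. The case $B_0=\bar R$ of Proposition~\ref{prop:support} says that $X(R^h)\to X(\bar R)$ has $\A^1$-contractible fibers. By Lemmas \ref{lem:A1} and~\ref{lem:criterion}, the map of presheaves $X\sqcup_{X_U}U\to i_*X_Z$ is then a motivic equivalence. This is the statement to which the Morel--Voevodsky localization theorem formally reduces. In this sense, their theorem is the case of supports of degree one.
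\end{rem}

\parskip 0pt

\end{document}
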